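\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dq}{/\!\!/}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}

\title{On the Homotopy Groups of Function Spaces with Finite Target}
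\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorem of Serre and McGibbon--Neisendorfer on the homotopy
groups of finite complexes to function spaces. Let $Y$ be a simply
connected finite complex and $(K,L)$ a finite pair, neither of which is
acyclic mod $p$. We prove that every component of the space of maps
$K\to Y$ with prescribed values on $L$ has $p$-torsion in infinitely many
homotopy groups. There is no restriction on the prime, and the result
extends to spaces of sections. As a consequence, the monoid of
self-equivalences of a non-contractible, simply connected finite complex
always has infinitely many non-zero homotopy groups.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Serre} and \cite{Ume}, J.-P. Serre and Y. Umeda proved that a
simply connected finite complex $Y$ with $\tilde H_*(Y;\F_p)\neq0$ has
infinitely many non-zero homotopy groups. C. McGibbon and J. Neisendorfer
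\cite{MN} later showed that infinitely many of these groups contain an
element of order $p$. Now $Y$ is the simplest of the function spaces
$\map(K,Y)$, whose components $\map(K,Y;f)$ have been studied since the
work of G. Whitehead \cite{Whi}; see \cite{Smi} for a survey. For these
spaces the question takes the following form.

\begin{problem}\label{prob}
Let $K$ be a non-empty finite complex and $Y$ a non-contractible, simply
connected finite complex. Must every component of $\map(K,Y)$ have
infinitely many non-zero homotopy groups? In particular, is this so for
the monoid $\aut_1Y=\map(Y,Y;1)$?
\end{problem}

The answer is clear for the component of the constant maps, which has $Y$
as a retract. For other components there is H. Federer's spectral sequence
\cite{Fed}
$$
H^i(K;\pi_jY)\Longrightarrow\pi_{j-i}\map(K,Y;f),
$$
whose differentials involve Whitehead products with $f$. The difficulty is
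to show that they do not cancel everything. Total cancellation does occur
in nearby situations. The space of sections of the non-orientable
$S^3$-bundle over $S^1$ has trivial homotopy at all odd primes, and the
$K$-theory of $S^3$, twisted by a generator of $H^3(S^3;\Z)$, is zero.

The extensions of Serre's theorem by J. Lannes and L. Schwartz \cite{LS},
W. Dwyer and C. Wilkerson \cite{DW}, and J. Grodal \cite{Gro} do not
exclude this. They show, for large classes of spaces, that the higher
homotopy at $p$ either vanishes or is non-zero in infinitely many degrees.
Rational models \cite{Hae}, \cite{Ber} allow many examples to be computed,
but they detect only finitely many groups when $\pi_*Y\otimes\mathbb{Q}$
is finite dimensional. We know of no general answer to
Problem \ref{prob} in the literature, nor of a proof that $\aut_1Y$ is
never contractible.

Our aim is to solve Problem \ref{prob}, one prime at a time, in the
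following more general setting. Let $B$ be a simply connected finite
complex, and let $T\to B$ be a fibration with a section $s$, whose fibre
has the homotopy type of a simply connected finite complex $Y$. Given a
finite CW pair $(K,L)$ and a map $f:K\to B$, let $\Gamma(K,L;T)$ be the
space of lifts of $f$ to $T$ which agree with $sf$ on $L$. Its base point
is $sf$.

\begin{theorem}\label{main}
For any prime $p$ the following are equivalent:
\begin{itemize}
\item[(1)] $\tilde H_*(Y;\F_p)\neq0$ and $H_*(K,L;\F_p)\neq0$;
\item[(2)] $\pi_n\Gamma(K,L;T)$ contains an element of order $p$ for
infinitely many $n$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cormap}
Let $Y$ be a simply connected finite complex with
$\tilde H_*(Y;\F_p)\neq0$.
\begin{itemize}
\item[(1)] If $(K,L)$ is a finite pair with $H_*(K,L;\F_p)\neq0$, then
every component of the space of extensions to $K$ of a map $L\to Y$ has
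$p$-torsion in infinitely many homotopy groups.
\item[(2)] The same holds for every component of $\map(K,Y)$, with $K$
finite and non-empty, and so for $\aut_1Y$.
\item[(3)] For infinitely many $n$ there is a fibration over $S^n$ with
fibre $Y$ which is not fibre homotopically trivial.
\end{itemize}
\end{corollary}

\begin{proof}
For (1), choose $f$ in the given component and apply Theorem \ref{main} to
the projection $Y\times Y\to Y$ with the diagonal section. Taking $L$ empty
gives (2). Then (3) follows from the classification of fibrations
\cite{Sta}.
\end{proof}

The proof divides into two cases, according to the Lie algebra of
primitives in $H_*(\Omega Y;\F_p)$. If it is small, we compare rates of
growth of Poincar\'e series along a finite tower of fibrations. This is
the method of \cite{Serre}, with the skeleta of $K$ in place of a
Postnikov tower and iterated loop spaces in place of Eilenberg--MacLane
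spaces. If it is large, long commutators give $v_h$-periodic classes in
$\Omega Y$ which act non-trivially on a unipotent local system. We show
that this is incompatible with total cancellation.

\subsection*{Organization of this paper}
Section 2 contains generalities on section spaces and two reductions.
Section 3 describes the bar spectral sequence of a loop space, and
Section 4 uses it to separate the two cases. These are treated in
Sections 5 and 6, and the proof of Theorem \ref{main} is completed at the
end of Section 6.

\section{Homotopy Theory of Section Spaces}

Fix a prime $p$ and put $\F=\F_p$. Homology has coefficients in $\F$
unless others are shown. We write $\Omega_0^kX$ for the base point
component of $\Omega^kX$, and $S^n/r$ for the Moore space
$S^n\cup_re^{n+1}$.

A {\em local system} $Z=\{Z_b\}$ of pointed spaces, or of spectra, on $B$
is a homotopy coherent diagram indexed by $B$. Equivalently, it is an
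object with an action of $\Omega B$. The fibres of $T$, pointed by $s$,
form an example. We let $\Gamma(K,L;Z)$ be the fibre of
$\operatorname{holim}_Kf^*Z\to\operatorname{holim}_Lf^*Z$, which agrees
with our earlier notation. For $L\subset K'\subset K$ there is a fibration
sequence
\begin{equation}\label{triple}
\Gamma(K,K';Z)\to\Gamma(K,L;Z)\to\Gamma(K',L;Z),
\end{equation}
and $\Gamma(L\cup e^j,L;Z)\simeq\Omega^jZ_b$. As $\Gamma(K,L;-)$ is a
finite homotopy limit, it commutes with every pointed functor which
preserves homotopy pullbacks. The skeleta give the Federer spectral
sequence
\begin{equation}\label{federer}
H^i(K,L;\pi_jY)\Longrightarrow\pi_{j-i}\Gamma(K,L;T),\qquad j-i\geq2.
\end{equation}
The coefficients are untwisted, since $B$ is simply connected, and all the
groups are finitely generated.

\begin{definition}
A pointed space $X$ is {\bf negligible} if $\pi_nX\otimes\Z_{(p)}=0$ for
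$n\gg0$. A finite relative CW complex $(K,L)$ is {\bf minimal of dimension
$d$} if its top cells have dimension $d\geq3$ and its cellular differential
is zero mod $p$.
\end{definition}

The first reduction is the argument of \cite{MN}.

\begin{lemma}\label{torsion}
If $\Gamma=\Gamma(K,L;T)$ is not negligible, then $\pi_n\Gamma$ has
$p$-torsion for infinitely many $n$.
\end{lemma}

\begin{proof}
By H. Miller's theorem \cite{Mil}, $\map_*(B\Z/p,Y)$ is weakly
contractible. Hence so is $\map_*(B\Z/p,\Gamma)$. Suppose that
$\pi_n\Gamma$ has no $p$-torsion for $n\geq m\geq3$, and that
$\pi_m\Gamma\otimes\Z_{(p)}\neq0$. Let $W$ be the universal cover of
$\Omega_0^{m-2}\Gamma$. Every map $B\Z/p\to W$ is null.

The $H$-space $W_{(p)}$ has torsion free homotopy groups and $k$-invariants
of finite order. So the map $\mathbb{C}P^\infty\to K(\pi_2W_{(p)},2)$ given
by a basis element lifts to $W_{(p)}$, the obstructions being torsion
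elements of torsion free groups. Its restriction to $B\Z/p$ is essential.
This restriction lifts to $W$, because the homotopy of the fibre of
$W\to W_{(p)}$ is torsion prime to $p$. This is a contradiction.
\end{proof}

\begin{lemma}\label{minimal}
If $H_*(K,L)\neq0$, there is a minimal pair $(K',L')$ over $B$ such that
$\Gamma(K',L';T)$ is negligible if and only if $\Gamma(K,L;T)$ is.
\end{lemma}

\begin{proof}
Form $\bar K$ by attaching $K\times D^3$ to $B$ along
$K\times S^2\cup L\times D^3$, using $f$. Then $\bar K$ retracts to $B$,
the pair $(\bar K,B)$ is $2$-connected, and
$$
\Gamma(\bar K,B;T)=\Omega^3\Gamma(K,L;T),\qquad
H_j(\bar K,B)=H_{j-3}(K,L).
$$
Starting from $K_2=B$, we construct relative complexes $(K_i,B)$ of
dimension at most $i$, mapping to $(\bar K,B)$, such that
$H_j(K_i,B)\to H_j(\bar K,B)$ is bijective for $j\leq i$. Given $K_i$, we
have $H_j(\bar K,K_i;\Z_{(p)})=0$ for $j\leq i$. The $p$-local Hurewicz
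theorem gives
$$
\pi_{i+1}(\bar K,K_i)\otimes\F\cong H_{i+1}(\bar K,K_i)\cong
H_{i+1}(\bar K,B).
$$
Attach one $(i+1)$-cell for each element of a basis. The new cells are
cycles mod $p$, and the result is $K_{i+1}$. If $d$ is the top degree of
$H_*(\bar K,B)$, then $(K_d,B)$ is minimal and $K_d\to\bar K$ is an
isomorphism on $\Z_{(p)}$-homology. Now compare the spectral sequences
(\ref{federer}).
\end{proof}

Let $K^j$ be the union of $L$ and the cells of dimension at most $j$.

\begin{lemma}\label{twolayers}
Let $(K,L)$ be minimal of dimension $d$ and let $Z$ be a local system of
pointed spaces on $B$. Then $\Gamma(K,K^{d-2};Z)$ has as a retract either
$\Omega^dZ_b$ or $\map_*(S^{d-1}/r,Z_b)$, where $r$ is a positive multiple
of $p$.
\end{lemma}

\begin{proof}
Regard $\Omega B$ as a topological group and pull its universal bundle
back to $K$. This identifies $\Gamma(K,K^{d-2};Z)$ with the space of
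pointed equivariant maps into $Z_b$ from the cofibre of an equivariant map
$$
\Omega B_+\wedge\bigvee S^{d-1}\to\Omega B_+\wedge\bigvee S^{d-1}.
$$
Since $\Omega B$ is connected and $d\geq3$, the Hurewicz theorem shows that
this map is determined up to equivariant homotopy by an integer matrix,
the cellular differential. Put that matrix in Smith normal form.
\end{proof}

\section{The Bar Spectral Sequence of a Loop Space}

We use \cite{MM} as our reference for Hopf algebras. Unless we say
otherwise, they are connected and of finite type over $\F$. As usual, $P$
and $Q$ denote primitives and indecomposables.

By Borel's theorem, a commutative Hopf algebra $A$ is, as an algebra, a
tensor product of algebras $\F[x]/(x^{\hgt x})$. The height $\hgt x$ is $2$
if $p$ and $|x|$ are odd, and is otherwise a power of $p$ or infinite. Call
these $x$ the {\em generators} of $A$, and let $a_m(A)$ be the number of
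non-zero elements $x^{p^j}$, $j\geq0$, of degree $m$. The Poincar\'e series
of $A$ is
\begin{equation}\label{series}
\prod_{m\ \mathrm{odd}}(1+t^m)^{a_m}
\prod_{m\ \mathrm{even}}\Bigl(\frac{1-t^{pm}}{1-t^m}\Bigr)^{a_m},
\end{equation}
and it determines the numbers $a_m$. We use (\ref{series}) to define
$a_m(H)$ for cocommutative $H$ as well. By duality,
$\dim P_mH\leq a_m(H)$, with equality if $H$ is primitively generated.

For the rest of this section, $X$ is a connected loop space of finite type.
Put $a_m(X)=a_m(H_*X)$ and $A=H_*(\Omega_0X)$. Then
$H_*(\Omega X)=\F[\pi_1X]\otimes A$ is commutative. The bar spectral
sequence \cite{RS}, \cite{Cla}
$$
E_2=\Ext_{H_*(\Omega X)}(\F,\F)\Longrightarrow H^*X
$$
is a spectral sequence of bicommutative Hopf algebras. The differential
$d_r$ raises filtration by $r$ and degree, by which we always mean total
degree, by $1$. The results of this section are versions of those of
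W. Browder \cite{Bro} and A. Clark \cite{Cla}. We include proofs in order
to treat all primes together.

Count each summand $\Z$ or $\Z/p^j$ of $\pi_1X$ as a generator of degree
$0$ and height $\infty$ or $p^j$. Call a generator $x$ {\em exterior} if
$|x|$ is odd and $x^2=0$. The algebra $E_2$ is a tensor product with one
factor for each generator $x$, namely
$$
\Lambda(u_x)\ \ (\hgt x=\infty),\qquad
\F[u_x]\ \ (\hgt x=2),\qquad
\Lambda(u_x)\otimes\F[w_x]\ \ (2<\hgt x<\infty).
$$
Here $u_x$ has filtration $1$ and degree $|x|+1$, while $w_x$ has
filtration $2$ and degree $|x|\hgt x+2$. If $p=2$, $|x|$ is even and
$\hgt x=2$, put $w_x=u_x^2$. Thus $w_x$ is defined for every non-exterior
generator of finite height, and
$$
|w_x|\equiv2\pmod{2p}.
$$

The dual of $E_2$ is a tensor product of exterior and divided power
algebras, so its $p$-th powers vanish in positive degrees. Hence $E_2$ is
primitively generated, and we may take the $w_x$ to be primitive. Then
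$M=PE_2$ has as a basis the non-zero powers $u_x^{p^j}$ and $w_x^{p^j}$,
$j\geq0$. Its odd part $M^\od$ lies in filtration $1$. Its even part
$M^\ev$ is a module over the polynomial ring $\F[\xi]$, where $\xi$ is the
$p$-th power map, and $\xi$ is injective in filtrations $\geq2$. The
elements of $M$ of filtration $\geq3$ lie in $\xi M^\ev$, so their degrees
are divisible by $2p$.

\begin{proposition}\label{bar}
The Hopf algebra $E_\infty$ is primitively generated, and
$M_\infty=PE_\infty$ has the following properties:
\begin{itemize}
\item[(1)] its dimension in degree $m$ is $a_m(X)$;
\item[(2)] $M_\infty^\od\subset M^\od$ and $M_\infty^\ev=M^\ev/R$, where
$R$ is a free $\F[\xi]$-submodule lying in filtrations $\geq3$;
\item[(3)] a bihomogeneous $\F[\xi]$-basis of $R$ has
$\dim(M^\od/M_\infty^\od)_{m-1}$ elements of degree $m$.
\end{itemize}
\end{proposition}

\begin{proof}
We prove by induction that $E_r$ is primitively generated and that
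$M_r=PE_r$ satisfies (2) and (3), with a submodule $R_r$ whose basis lies
in filtrations $\leq r$. Assume this for $r$. Then $\xi$ is injective on
$M_r^\ev$ in filtrations $>r$. Indeed, if $y\in M^\ev$ has such a
filtration and $\xi y\in R_r$, then $\xi y\in\xi R_r$, so $y\in R_r$.

The differential $d_r$ takes primitives to primitives. It is therefore zero
on $M_r^\ev$, and maps $M_r^\od$ into filtration $r+1$ of $M_r^\ev$. Let
$M'\subset M_r$ be its kernel, and let $\{u_i\}$ be a basis of a complement.
By the previous paragraph, the $d_ru_i$ freely generate an
$\F[\xi]$-module. So they generate a polynomial sub Hopf algebra of the
Hopf algebra $E'$ generated by $M'$, and $E'$ is free over it. They are
thus a regular sequence in $E'$.

Now $E_r$ is free over $E'$ on the square free monomials in the $u_i$, so
it is the Koszul complex of this sequence. Hence $E_{r+1}=E'/(d_ru_i)$.
This is the restricted enveloping algebra of $M'/\F[\xi]\{d_ru_i\}$, which
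completes the induction. Each degree is affected by only finitely many
differentials, so (2) and (3) follow. Finally, (1) holds because $E_\infty$
and $H_*X$ have the same Poincar\'e series.
\end{proof}

Let $\sigma:\tilde H_{m-1}(\Omega X)\to P_mH_*X$ be the homology
suspension. For $m\geq2$ it factors through $Q_{m-1}A$.

\begin{corollary}\label{susp}
If $m\not\equiv2\pmod{2p}$, then $\sigma$ maps onto $P_mH_*X$.
\end{corollary}

\begin{proof}
By Proposition \ref{bar}, the algebra $E_\infty$ is generated by elements
of filtration $1$ and by the $w_x$. So every class of filtration $\geq2$ in
$H^mX$ is decomposable, and is annihilated by $P_mH_*X$. These classes form
the kernel of $H^mX\to H^m(\Sigma\Omega X)$, which is dual to $\sigma$.
\end{proof}

\section{Primitives in Loop Space Homology}

From now on we assume that $\tilde H_*Y\neq0$, and we put $G=\Omega Y$.
For a connected loop space $X$ of finite type, let
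$$
a(X;n)=\sum_{m\leq n}a_m(X),\qquad
a'(X;n)=\sum_{m\leq n,\ 2p\,\nmid\,m}a_m(X).
$$
We use the same notation for Hopf algebras. We write
$\alpha(n)\gtrsim\beta(n)$ if $\alpha(n)\geq c\beta(n)$ for some $c>0$ and
all large $n$.

\begin{definition}
We say that $X$ has {\bf order $k$}, where $k\geq1$, if
$$
a(X;n)=O(\log^kn),\quad a'(X;n)=O(\log^{k-1}n),\quad
\dim P_{\leq n}H_*X\gtrsim\log^kn.
$$
\end{definition}

The purpose of this section is to prove:

\begin{theorem}\label{dichotomy}
At least one of the following holds.
\begin{itemize}
\item[(A)] There is a finite pointed complex $C$ such that, for every
$N\geq1$, there is a map
$S^N\wedge C^{\wedge N}\wedge G^{\wedge N'}\to G$, for some $N'\geq0$,
which is non-zero on reduced homology.
\item[(B)] $G$ has order $1$.
\end{itemize}
\end{theorem}

The {\em depth} of a Hopf algebra $H$ is the least $m$, possibly infinite,
with $\Ext^m_H(\F,H)\neq0$. By the theorem of Y. F\'elix, S. Halperin,
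J.-M. Lemaire and J.-C. Thomas \cite{FHLT}, the depth of $H_*G$ is at most
the Lusternik--Schnirelmann category of $Y$, and so is finite. The next two
lemmas follow the methods of \cite{FHT1} and \cite{FHT2}.

\begin{lemma}\label{depth}
Let $H$ be a cocommutative Hopf algebra of finite depth $m$, and let $N$ be
a normal sub Hopf algebra.
\begin{itemize}
\item[(1)] If $N$ is an increasing union of finite dimensional sub Hopf
algebras, then $N$ is finite dimensional.
\item[(2)] If $N$ is finite dimensional, then $H\dq N$ has depth $m$.
\item[(3)] If $N$ is a polynomial algebra on one central primitive of even
degree, then $H\dq N$ has depth $m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the spectral sequence
$$
\Ext_{H\dq N}(\F,\Ext_N(\F,H))\Longrightarrow\Ext_H(\F,H),
$$
and the fact that $H$ is free over its sub Hopf algebras. A finite
dimensional sub Hopf algebra $N_i$ is self-injective, and its socle is
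spanned by its top class $\omega_i$. So $\Ext_{N_i}(\F,H)=\omega_iH$,
concentrated in $\Ext^0$.

If $N=\bigcup N_i$ is infinite dimensional, then $|\omega_i|\to\infty$.
The $\lim^1$ sequence, in each internal degree, gives $\Ext_N(\F,H)=0$.
This contradicts $m<\infty$ and proves (1). In (2), the adjoint action on
the top class $\omega$ of $N$ is trivial for degree reasons. So $\omega$ is
central and $\omega H$ is free of rank one over $H\dq N$. In (3),
$\Ext_N(\F,H)$ is free of rank one over $H\dq N$ and is concentrated in
$\Ext^1$. In both cases the spectral sequence collapses.
\end{proof}

\begin{lemma}\label{small}
Let $U$ be a Hopf algebra of finite depth, generated by a graded Lie
algebra $\mathfrak g$ of primitives. Suppose that
$[\mathfrak g,\mathfrak g]$ lies in the union of an increasing sequence of
nilpotent ideals $J_i$ of $\mathfrak g$. Then $\sum a_m(U)t^m$ is the sum
of a polynomial and finitely many series $\sum_{j\geq0}t^{mp^j}$ with $m$
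even.
\end{lemma}

\begin{proof}
We use induction on the depth. The hypothesis on $\mathfrak g$ passes to
quotients, and $a_m(U)=a_m(N)+a_m(U\dq N)$ for $N$ normal. If $U$ has a
non-nilpotent central primitive of even degree, we are therefore done by
Lemma \ref{depth}(3).

Suppose it has none, and let $x\in J_i$ be homogeneous. Then $\ad x$ is
nilpotent on $\mathfrak g$. For large $j$, the element $x^{p^j}$ (or
$x^{2p^j}$, if $|x|$ is odd) is thus a central primitive, so $x$ is
nilpotent. Finitely many homogeneous elements of $J_i$ generate a finite
dimensional Lie algebra. The subalgebra of $U$ which they generate is
spanned by the ordered monomials in a basis of this Lie algebra, so it too
is finite dimensional.

By Lemma \ref{depth}(1), the normal sub Hopf algebra $N$ generated by all
the $J_i$ is finite dimensional. The quotient $U\dq N$ is commutative and
has the same depth as $U$. If it has a non-nilpotent primitive, it has one
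of even degree, and the first paragraph applies. If not, it is finite
dimensional by Lemma \ref{depth}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Let $\mathfrak g=PH_*G$, and let $S\subset\mathfrak g$ be the image of
$\sigma$.

Suppose first that some finite set $S_0$ of homogeneous elements of $S$
generates a non-nilpotent ideal of $\mathfrak g$. Choose a finite pointed
complex $C$ and a map $\Sigma C\to G$ whose image in homology contains
$S_0$. For each $N$ there is a non-zero iterated bracket of homogeneous
primitives, $N$ of whose entries lie in $S_0$. The commutator map
$G\wedge G\to G$ induces the bracket on primitives. So the corresponding
iterated commutator gives a map
$(\Sigma C)^{\wedge N}\wedge G^{\wedge N'}\to G$ which is non-zero on
reduced homology. This is (A).

Otherwise, the ideal $J$ generated by $S$ is the union of an increasing
sequence of nilpotent ideals. Given homogeneous $x,y\in\mathfrak g$, the
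degrees of $x$, $y$ and $[x,y]$ cannot all be congruent to $2$ mod $2p$.
By Corollary \ref{susp}, $[x,y]\in J$. The sub Hopf algebra $U\subset H_*G$
generated by $\mathfrak g$ is normal. As a $U$-module, $H_*G$ is a product
of shifted copies of $U$, so the spectral sequence in the proof of
Lemma \ref{depth} shows that $U$ has finite depth. Lemma \ref{small} now
describes the numbers $\dim\mathfrak g_m=a_m(U)$. We find that
$\dim\mathfrak g_{\leq n}=O(\log n)$, that $\mathfrak g_m=0$ for all but
finitely many $m$ not divisible by $2p$, and that
$\dim\mathfrak g_{\leq n}\gtrsim\log n$ unless $\mathfrak g$ is finite
dimensional.

The generators of $H^*G$ are dual to a basis of $\mathfrak g$, and their
heights are bounded. To see the latter, recall that the Eilenberg--Moore
filtration $F_0\subset F_1\subset\cdots$ of $H^*G$ is preserved by Steenrod
operations \cite{Rec}, and that $F_i/F_{i-1}$ lies in degrees from $i$ to
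$i(\dim Y-1)$. A class $y$ of degree $n>0$ therefore lies in $F_n$. So does
$y^{p^c}$, which must vanish if $p^c\geq\dim Y$.

It follows that $a(G;n)=O(\log n)$ and $a'(G;n)=O(1)$. It also follows that
$H^*G$ would be finite dimensional if $\mathfrak g$ were. That is
impossible, since the top corner of the Serre spectral sequence of the path
fibration of $Y$ would survive. So (B) holds.
\end{proof}

\section{The Periodic Homotopy of Section Spaces}

In this section we prove:

\begin{theorem}\label{caseA}
If (A) holds and $(K,L)$ is minimal of dimension $d$, then $\Gamma(K,L;T)$
is not negligible.
\end{theorem}

The space $T$ is simply connected and has the homotopy type of a finite
complex, whose dimension we denote by $\dim T$. With $C$ as in (A), fix
$h\geq1$ such that
\begin{equation}\label{height}
2p^h-2>\max(\dim T,\ \dim C,\ d).
\end{equation}
Let $\bK$ be the Morava $K$-theory of height $h$, with an $A_\infty$ ring
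structure \cite{Ang}, and let $\bk$ be its connective cover. Thus
$\pi_*\bk=\F[v_h]$ with $|v_h|=2p^h-2$, and there are maps of $A_\infty$
rings $\bK\leftarrow\bk\to H\F$. Modules are left modules, and no
commutativity is needed. Call a local system of $\bk$-modules or
$\bK$-modules {\em unipotent} if its fibres are free and it is a finite
iterated extension of constant free systems of rank one.

We begin by constructing enough unipotent systems. It is important that $h$
does not depend on $n$ in the next lemma.

\begin{lemma}\label{lift}
Let $E$ be a local system of $H\F$-modules on $T$ whose fibres have finite
dimensional homotopy, concentrated in degrees from $0$ to $n$. Then
$E\simeq H\F\wedge_\bk\tilde E$ for a unipotent system $\tilde E$, built
from constant systems $\Sigma^i\bk$ with $i\leq n$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from the zero system. Since $T$ is simply
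connected, $E$ is the fibre of a map
$\kappa:E'\to\Sigma^{n+1}H\F^{\oplus r}$ from its truncation
$E'=\tau_{<n}E$ to a constant system. Choose $\tilde E'$ by induction. Then
$\kappa$ is adjoint to a map of $\bk$-modules
$\tilde E'\to\Sigma^{n+1}H\F^{\oplus r}$.

The obstruction to lifting this map to $\Sigma^{n+1}\bk^{\oplus r}$ is a
map $\tilde E'\to\Sigma^{n+2+|v_h|}\bk^{\oplus r}$. Every such map is null,
because the cohomology groups $\bk^{n+2+|v_h|-i}(T)$ vanish for $i<n$, by
(\ref{height}). Let $\tilde E$ be the fibre of a lift. At each point of $T$
the lift is null, since its source is free on generators of degree less
than $n$. So the fibres of $\tilde E$ are free.
\end{proof}

Fix $b\in B$, identify $Y$ with $T_b$, and base $T$ at $s(b)$.

\begin{lemma}\label{detect}
\begin{itemize}
\item[(1)] The map $\bk_*G\to H_*G$ is onto.
\item[(2)] Let $z\in\bk_nG$ have non-zero image in $H_nG$. Then there are
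a unipotent system $\calE$ of $\bK$-modules on $T$ and an element
$\iota\in\pi_0\calE_{s(b)}$ such that the map
$\theta:\bK\wedge G_+\to\calE_{s(b)}$, given by the action of $G$ on
$\iota$, is non-zero on the image of $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lift} to the system
$$
E_t=\tau_{\leq n}\bigl(H\F\wedge\operatorname{Path}(s(b),t)_+\bigr),
\qquad t\in T,
$$
and let $\iota\in\pi_0\tilde E_{s(b)}$ lift the class of the constant path.
The action on $\iota$ gives a map $\bk\wedge\Omega T_+\to\tilde E_{s(b)}$
which reduces to the truncation map of $H\F\wedge\Omega T_+$. The section
gives $\Omega T\simeq G\times\Omega B$, so $H_*G\to H_*\Omega T$ is
injective. Hence $z$ has non-zero image in the free $\F[v_h]$-module
$\pi_*\tilde E_{s(b)}$. Taking $\calE=\bK\wedge_\bk\tilde E$ proves (2).

In particular, no such $z$ is killed by a power of $v_h$. Every non-zero
homogeneous element of $\bk_*G$ has the form $v_h^jz$ with $z$ not divisible
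by $v_h$, that is, with $z$ non-zero in $H_*G$. So $v_h$ acts injectively
on $\bk_*G$, and (1) follows.
\end{proof}

The next lemma is the one which rules out total cancellation.

\begin{lemma}\label{nakayama}
Let $\calM$ be a local system of spectra on $B$ with
$\Gamma(K,L;\calM)\simeq*$, and let $\calE$ be a unipotent system of
$\bK$-modules on $B$. Then every map of local systems
$\psi:\calM\wedge\calE\to\calE$ is zero on the homotopy groups of the
fibres.
\end{lemma}

\begin{proof}
Let $\calE^\vee$ be the system of spectra of $\bK$-module maps
$\calE\to\bK$, and put $\calM'=\calM\wedge\calE\wedge\calE^\vee$. Both
$\calE$ and $\calE^\vee$ are finite extensions of constant systems, and
$\Gamma(K,L;-)$ commutes with smashing with a constant system. Hence
$\Gamma(K,L;\calM')\simeq*$.

Composing $\psi$ with evaluation gives a map $\lambda$ from $\calM'$ to the
constant system $\bK$. Apply (\ref{triple}) with $K'$ the complement of an
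open $d$-cell. We obtain a commutative diagram
$$
\begin{array}{ccc}
\Sigma^{-d}\calM'_b&\longrightarrow&\Gamma(K,L;\calM')\simeq*\\[1mm]
{\scriptstyle\lambda_b}\big\downarrow&&\big\downarrow\\[1mm]
\Sigma^{-d}\bK&\longrightarrow&\Gamma(K,L;\bK).
\end{array}
$$
By minimality and (\ref{height}), the Atiyah--Hirzebruch spectral sequence
for $\bK^*(K,L)$ collapses at $E_1$. So the bottom map is injective on
homotopy, and $\lambda_b$ is zero on homotopy. This says that every element
of $\pi_*\calE_b^\vee$ annihilates the image of $\pi_*\psi_b$. Since
$\calE_b$ is free, that image is zero.
\end{proof}

Finally, we recall the telescopic functors of A. K. Bousfield and N. Kuhn
\cite{Bou}, \cite{Kuhn}. By the periodicity theorem \cite{HS}, there is a
finite $p$-torsion spectrum $F$ with $\bK_*F\neq0$ which has a self map of
positive degree inducing an isomorphism on $\bK_*$. The evaluation map
$F\wedge DF\to S^0$ is onto on $\bK_*$. Suspending $F\wedge DF$ often
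enough, we obtain a finite pointed complex $V$, whose reduced integral
homology is $p$-torsion, and maps
$$
v:\Sigma^eV\to V\quad(e>0),\qquad\epsilon:V\to S^N,
$$
such that $\bK_*v$ is bijective and $\bK_*\epsilon$ is onto. For a pointed
space $X$, use $v$ to form
$$
\Phi X=\operatorname*{hocolim}_j\ \Sigma^{-je}\Sigma^\infty\map_*(V,X).
$$
The functor $\Phi$ preserves homotopy pullbacks, and
$\pi_*\Phi X=v^{-1}\pi_*\map_*(V,X)$; see Lemma 3.1 of \cite{Kuhn}. In
particular, $\Phi X\simeq*$ if $X$ is negligible.

Suppose that $\calN$ is a finite wedge of suspensions of $\bK$. Then $v$
acts invertibly on the spectrum $\calN^V$ of maps from $V$ to $\calN$. So
for any map $\mu:\Sigma^\infty X\to\calN$, passage to the colimit factors
the induced map $\Sigma^\infty\map_*(V,X)\to\calN^V$ as
\begin{equation}\label{factor}
\Sigma^\infty\map_*(V,X)\to\Phi X\to\calN^V.
\end{equation}
This factorization is natural in $X$, $\calN$ and $\mu$.

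\begin{proof}[Proof of Theorem \ref{caseA}]
With $N$ as above, choose $\gamma:S^N\wedge W\to G$ as in (A), where
$W=C^{\wedge N}\wedge G^{\wedge N'}$. Every homology class of $C$ lifts to
$\bk_*C$ by (\ref{height}), and the same holds for $G$ by
Lemma \ref{detect}(1). Taking products, we find
$y\in\tilde\bk_*(S^N\wedge W)$ such that $z=\gamma_*y$ is non-zero in
$H_*G$. Choose $\calE$, $\iota$ and $\theta$ for this $z$ as in
Lemma \ref{detect}(2). Since $\bK\wedge\epsilon$ has a section, the
composite
\begin{equation}\label{composite}
\bK\wedge V\wedge W\stackrel{\epsilon}{\longrightarrow}
\bK\wedge S^N\wedge W\stackrel{\gamma}{\longrightarrow}
\bK\wedge G\stackrel{\theta}{\longrightarrow}\calE_{s(b)}
\end{equation}
is non-zero on homotopy. Here we identify $\Sigma^\infty G$ with the fibre
of the augmentation $\Sigma^\infty G_+\to S^0$.

Restrict $\calE$ to $B$ along $s$, and let $\calN$ be its system of
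$\bK$-module endomorphism spectra. Let $Z$ be the local system
$Z_c=\Omega T_c$, $c\in B$. A loop in $T_c$ is a loop in $T$ based at
$s(c)$, and so acts on $\calE_{s(c)}$. This defines a map of local systems
$$
\mu:\Sigma^\infty Z\to\Sigma^\infty Z_+\to\calN.
$$
From (\ref{factor}) we get a map $\Phi Z\to\calN^V$, and by adjunction a map
$$
\psi:V\wedge\Phi Z\wedge\calE\to\calE.
$$
The map $\gamma(\epsilon\wedge1)$ is adjoint to a map $W\to\map_*(V,G)$,
which gives $\Sigma^\infty W\to\Phi Z_b$. By (\ref{factor}), the
restriction of $\psi_b$ along this map and along $\iota$ is
(\ref{composite}). So $\psi_b$ is non-zero on homotopy.

By Lemma \ref{nakayama}, the spectrum
$$
\Gamma(K,L;V\wedge\Phi Z)\simeq V\wedge\Phi\bigl(\Omega\Gamma(K,L;T)\bigr)
$$
is not contractible. Hence $\Gamma(K,L;T)$ is not negligible.
\end{proof}

\noindent{\bf Note.} The proof shows that, in case (A), the section space
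has non-zero $v_h$-periodic homotopy at every sufficiently large height
$h$. For the periodic homotopy of finite complexes themselves, compare
\cite{BHM}.

\section{The Poincar\'e Series of an Iterated Loop Space}

We first show that looping raises the order by one.

For a bicommutative Hopf algebra $A$, let $A^\circ\subset A$ be the sub
Hopf algebra dual to the quotient of $A^*$ by the $p^2$-th powers of
elements of positive degree. Then $A\dq A^\circ$ is dual to the algebra of
$p^2$-th powers in $A^*$, so it lies in degrees divisible by $2p$. Hence
$QA^\circ\to QA$ is onto in all other degrees. Since the generators of the
dual of $A^\circ$ have height at most $p^2$, we also have
\begin{equation}\label{circ}
a(A^\circ;n)\leq2\dim P_{\leq n}A^\circ\leq2\dim P_{\leq n}A.
\end{equation}

\begin{proposition}\label{order}
If $X$ has order $k$, then $\Omega_0X$ has order $k+1$. Moreover, the
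number of generators of $A=H_*(\Omega_0X)$ whose degree is at most $n$ and
divisible by $2p$ is $O(\log^{k-1}n)$.
\end{proposition}

\begin{proof}
We use Proposition \ref{bar} and its notation throughout.

{\em Upper bounds.} The generators of degree less than $n$ correspond to a
basis of the part of $M$ of filtration $1$ and degree at most $n$. The
subspace which survives to $M_\infty$ has dimension at most $a(X;n)$. Its
codimension is the number of basis elements of $R$ of degree at most $n+1$.
These lie in the submodule of $M^\ev$ generated in degrees $\leq n+1$. That
submodule needs at most $a(X;n+1)$ generators, because
$M^\ev/\xi M^\ev=M_\infty^\ev/\xi M_\infty^\ev$. Comparing ranks over
$\F[\xi]$, we see that $A$ has at most $2a(X;n+1)=O(\log^kn)$ generators of
degree less than $n$.

Each generator has $O(\log n)$ powers $x^{p^j}$ of degree at most $n$, and
at most two non-zero ones of degree not divisible by $2p$. So
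$a(A;n)=O(\log^{k+1}n)$ and $a'(A;n)=O(\log^kn)$.

Since $R$ lies in degrees divisible by $2p$, all of $M^\od$ survives in
degrees congruent to $1$ mod $2p$. The number in the last assertion is
therefore at most $a'(X;n+1)$, as required.

{\em Generators of large height.} Call a generator of $A$ {\em good} if it
is not exterior and its degree is not divisible by $2p$. We claim that the
number of good generators of degree at most $n^2$ is $\gtrsim\log^kn$.

The primitives of $H_*X$ in degrees $\leq n$ divisible by $2p$ span a space
of dimension at least $\dim P_{\leq n}H_*X-a'(X;n)\gtrsim\log^kn$. By
Corollary \ref{susp}, the number of generators of $A$ of odd degree less
than $n$ is $\gtrsim\log^kn$. Those which are not exterior are good. Let
$e$ be the number which are exterior, and let $r$ be the number of basis
elements of $R$ of degree at most $n^2$.

For $0\leq j\leq\log_pn$, these exterior generators give $e$ independent
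elements $u_x^{p^j}$ of filtration $p^j$ and degree at most $n^2$. In one
filtration and these degrees, $R$ has dimension at most $r$. Hence
$$
(e-r)\log_pn\leq a(X;n^2)=O(\log^kn),
$$
so that $r\geq e-O(\log^{k-1}n)$. By Proposition \ref{bar}(3), $A$ has at
least $r$ generators whose degree is at most $n^2$ and congruent to $-2$
mod $2p$. These are good, and the claim follows.

A good generator with $|x|\leq n^2$ and $\hgt x\leq n$ gives an element
$w_x$ of degree at most $n^3+2$. These elements have filtration $2$, so
they remain independent in $M_\infty$. Their number is thus at most
$a'(X;n^3+2)=O(\log^{k-1}n)$. So the set $\mathcal X_n$ of good generators
with $|x|\leq n^2$ and $\hgt x>n$ has cardinality $\gtrsim\log^kn$.

{\em Primitives.} For $x\in\mathcal X_n$, choose $x'\in A^\circ$ congruent
to $x$ modulo decomposables. Let $\xi^jA$ be the algebra of $p^j$-th powers
in $A$. If $p^j\leq n$, the elements $(x')^{p^j}$ are congruent to the
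$x^{p^j}$ modulo decomposables of $\xi^jA$. So they are independent in
$Q(\xi^jA)$, and hence in $Q(\xi^jA^\circ)$. As
$a_m(A^\circ)=\sum_j\dim Q_m(\xi^jA^\circ)$, we get
$a(A^\circ;n^3)\gtrsim\log^{k+1}n$. By (\ref{circ}),
$\dim P_{\leq n}A\gtrsim\log^{k+1}n$.
\end{proof}

To compare the terms of a fibration we use a coarser invariant. For a loop
space $X$ whose base point component $X_0$ is of finite type, let
$\beta(X;n)=\sum_{i\leq n}\dim H_iX_0$, and put
$$
g(X)=\inf\{\,c\geq0\mid\log\beta(X;n)=O(\log^cn)\,\}.
$$
By (\ref{series}), $\beta(X;n)\leq p^{a(X_0;n)}$. In the other direction,
$N$ generators of $H^*X_0$ of degree at most $n$ have $2^N$ independent
square free products, all of degree at most $nN$. Thus
\begin{equation}\label{growth}
\begin{array}{rcl}
a(X_0;n)=O(\log^kn)&\Longrightarrow&g(X)\leq k,\\[1mm]
\dim P_{\leq n}H_*X_0\gtrsim\log^kn&\Longrightarrow&g(X)\geq k.
\end{array}
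\end{equation}

\begin{lemma}\label{fibration}
If $X'\to X\to X''$ is obtained by looping a fibration sequence, and the
components are of finite type, then $g(X)\leq\max(g(X'),g(X''))$.
\end{lemma}

\begin{proof}
There is a principal fibration $X'_0\to X_0\to\bar X$, where $\bar X$ is a
connected covering of $X''_0$. By the Serre spectral sequence,
$\beta(X;n)\leq\beta(X';n)\beta(\bar X;n)$. The covering is a finite
composite of coverings of $H$-spaces with group $\Z$ or a group of prime
order, and in each of these the group acts trivially on homology. For $\Z$
the Wang sequence shows that no Betti number increases, and for a prime
other than $p$ the transfer does. For $\Z/p$ each Betti number increases by
a factor of at most $p$, since $\F[\Z/p]$ is filtered by $p$ trivial
modules. So $\beta(\bar X;n)=O(\beta(X'';n))$.
\end{proof}

Put $q=p^2$ and $Y'=\map_*(S^1/q,Y)$, so that $\Omega^{k-1}Y'$ is the fibre
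of the $q$-th power map of $\Omega^kY$. Write $g_i=g(\Omega^iY')$.

\begin{proposition}\label{unbounded}
If (B) holds, then $k\leq g_{k-1}\leq k+1$ for all $k\geq2$.
\end{proposition}

\begin{proof}
By Proposition \ref{order}, $\Omega_0^kY$ has order $k$ for every $k$. The
upper bound follows from (\ref{growth}) and Lemma \ref{fibration}, applied
to $\Omega^{k+1}Y\to\Omega^{k-1}Y'\to\Omega^kY$.

For the lower bound put $X=\Omega_0^kY$ and $H=H_*X$. Let $I\subset H$ be
the image of the endomorphism induced by the $q$-th power map. On a
bicommutative Hopf algebra, the $p$-th convolution power of the identity is
the composite of the Frobenius and the Verschiebung. The square of the
Verschiebung is trivial on $H^\circ$, so $I$ is a quotient of
$H\dq H^\circ$. Thus $QI$ is a quotient of $QH$ lying in degrees divisible
by $2p$. By the last assertion of Proposition \ref{order}, $I$ has
$O(\log^{k-2}n)$ generators of degree at most $n$. Hence
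$a(I;n)=O(\log^{k-1}n)$.

Let $m$ be divisible by $2p$. Indecomposables of odd degree in a
bicommutative Hopf algebra are represented by primitives. So
$\sigma:P_{m-1}H_*(\Omega_0X)\to P_mH$ is onto, by Corollary \ref{susp}.
Let $F\to X$ be the fibre of the power map and $\partial:\Omega X\to F$ the
connecting map. A class $y\in H_{m-1}(\Omega_0X)$ determines a class in
$H_m(X,F)$ which has boundary $\partial_*y$ and projects to $\sigma y$, up
to sign. Therefore $\sigma y\in I$ whenever $\partial_*y=0$. Since
$\partial_*$ preserves primitives,
$$
\dim P_{m-1}H_*F_0\geq\dim P_mH-a_m(I).
$$
Summing over such $m\leq n$ gives
$$
\dim P_{\leq n}H_*F_0\geq\dim P_{\leq n}H-a'(X;n)-a(I;n)\gtrsim\log^kn.
$$
As $F_0=\Omega_0^{k-1}Y'$, we get $g_{k-1}\geq k$ from (\ref{growth}).
\end{proof}

\begin{theorem}\label{caseB}
If (B) holds and $(K,L)$ is minimal of dimension $d$, then $\Gamma(K,L;T)$
is not negligible.
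\end{theorem}

\begin{proof}
Suppose that it is. Let $Z$ be the local system $Z_b=\map_*(S^1/q,T_b)$,
with fibre $Y'$. Then $\Gamma(K,L;Z)=\map_*(S^1/q,\Gamma(K,L;T))$ has only
finitely many non-zero homotopy groups. By (\ref{triple}), for all large $k$,
$$
\Omega^k\Gamma(K,K^{d-2};Z)\simeq\Omega^{k+1}\Gamma(K^{d-2},L;Z).
$$
The right side is built by finitely many fibrations from the spaces
$\Omega^iY'$ with $k<i<k+d$. By Lemma \ref{fibration}, the value of $g$ on
it is at most
$$
\bar g_k=\max_{k<i<k+d}g_i.
$$

By Lemma \ref{twolayers}, the left side has as a retract either
$\Omega^{k+d}Y'$ or $\map_*(S^{k+d-1}/r,Y')$ with $p\mid r$. In the first
case $g_{k+d}\leq\bar g_k$. In the second case, the cofibration sequence
$$
S^{k+d-1}/r\to S^{k+d-1}/r^2\to S^{k+d-1}/r
$$
and Lemma \ref{fibration} give $g(\map_*(S^{k+d-1}/r^2,Y'))\leq\bar g_k$.
This mapping space is the fibre of the $r^2$-th power map of
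$\Omega^{k+d-1}Y'=\map_*(S^{k+d}/q,Y)$. The identity of $S^{k+d}/q$ has
order $q$, because $q\not\equiv2\pmod4$, and $q$ divides $r^2$. So the
power map is null, and its fibre has $\Omega^{k+d}Y'$ as a retract.

In either case, then,
$$
g_{k+d}\leq\max_{k<i<k+d}g_i\qquad\text{for all large }k.
$$
Each $g_i$ is finite, so the sequence $(g_i)$ is bounded. This contradicts
Proposition \ref{unbounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (1) fails, the $E_2$-term of (\ref{federer}) vanishes after localization
at $p$, so (2) fails. Suppose (1) holds. By Lemma \ref{torsion}, it is
enough to show that $\Gamma(K,L;T)$ is not negligible, and by
Lemma \ref{minimal} we may assume that $(K,L)$ is minimal. By
Theorem \ref{dichotomy}, either (A) or (B) holds, and we conclude by
Theorem \ref{caseA} or Theorem \ref{caseB}.
\end{proof}

\end{document}
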